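\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand\defn[1]{\textbf{#1}}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\Test{\mathit{Test}}
\newcommand\pr{\mathrm{pr}}
\newcommand\val{\mathrm{val}}

\title{A Lyndon Positivity Theorem for the Typed Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the simply typed lambda calculus with Boolean connectives, a term in which a variable occurs only positively is monotone in that variable.
Van Benthem asked whether the converse holds up to equivalence, as it does in first-order logic by Lyndon's theorem.
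We show that it does, at all types, and also in the richer calculus whose function types may be marked as monotone or antitone.
The proof represents terms by the tests they pass and fail, and uses this representation to amalgamate valuations in full type hierarchies.
We also obtain uniform Lyndon interpolation, and an algorithm which decides monotonicity and computes positive forms.
Finally, we show that the positivity theorem becomes false when first-order quantifiers are added, and remains false with quantifiers up to any fixed order.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{monotonicity calculus} \cite{vb86,vb91,sv91} explains a large class of inferences in natural language by a single rule: an expression in positive position may be replaced by a larger one.
Positions are computed in a typed lambda term representing the meaning of a sentence.
We work with a formulation in the style of \cite{im14,imt17}, where the behaviour of a function is recorded in its type.

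\begin{definition}
A \defn{mark} is a nonempty subset of the group of signs $\{+,-\}$.
The three marks are written $+$, $-$ and $\pm$, and are multiplied elementwise.
\defn{Types} are generated from countably many base types, including a type $t$ of truth values, by the constructors $\sigma\to^m\tau$, where $m$ is a mark.
A plain arrow stands for $\to^\pm$.
\end{definition}

\begin{definition}
\defn{Terms} are built by application and abstraction from typed variables and the constants
$$0,1:t\qquad \wedge,\vee:t\to^+t\to^+t\qquad \neg:t\to^-t.$$
The \defn{polarity} of an occurrence of a subterm is the product of the marks $m$ of those applications $MN$, with $M:\sigma\to^m\tau$, for which the occurrence lies within $N$.
An abstraction $\lambda^m x.M:\sigma\to^m\tau$ may be formed when every free occurrence of $x$ in $M$ has polarity contained in $m$.
Terms of type $t$ are called \defn{formulas}.
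\end{definition}

\begin{definition}
A \defn{model} interprets $t$ by $\{0<1\}$ and the other base types by arbitrary nonempty posets.
It interprets $\to^+$, $\to^-$ and $\to^\pm$ by the sets of all monotone, all antitone and all functions, ordered pointwise.
A \defn{valuation} $A$ is a model together with values for the variables, and we write $M(A)$ for the value of a term.
Two terms are \defn{equivalent} if they agree at every valuation.
\end{definition}

\noindent
For instance, over a type $e$ of individuals, \emph{every} has type $(e\to t)\to^-(e\to t)\to^+t$, while \emph{most} has type $(e\to t)\to(e\to t)\to^+t$.
If only plain arrows are used outside the connectives, we recover the \emph{Boolean lambda calculus} of \cite{vb91} with its ordinary set-theoretic semantics.

Say that $M$ is \emph{positive} in $x$ if all free occurrences of $x$ have polarity $+$.
The value of such a term is a monotone function of $x$.
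But a term can also be monotone for less visible reasons.

\begin{example}
For $x:t\to t$ and $y:t$, the term $x(x\,y)$ contains an occurrence of $x$ of polarity $\pm$.
It is nevertheless monotone in $x$, being equivalent to $(x\,0\wedge x\,1)\vee(y\wedge(x\,0\vee x\,1))$.
\end{example}

\begin{example}\label{ex:binder}
Take $x:e\to t$, $R:e\to e\to t$, $Q:(e\to t)\to^+t$ and $g:(e\to t)\to t$, and consider
$$Q\,x\ \wedge\ g(\lambda y.\,Q(\lambda z.\,x\,z\vee R\,y\,z)).$$
When the first conjunct holds, the argument of $g$ is constantly true.
The formula is therefore equivalent to $Q\,x\wedge g(\lambda y.1)$, which is positive in $x$.
\end{example}

In first-order logic, every monotone formula has a positive equivalent \cite{lyndon}.
Van Benthem asked whether this extends to the typed setting, so that polarities account for all monotonicity up to equivalence \cite{vb91,vb91q}.
He proved it for single-occurrence terms of the Lambek calculus, and the general question is recorded as open in \cite{vb07}.
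The closest later result that we know is a Lyndon-type theorem for function symbols, in a calculus of inequalities without variables or abstraction \cite{mi22}.
In propositional modal logic, positivity is studied in \cite{dvorkin}, and uniform Lyndon interpolation for arbitrary and for monotone operators is proved in \cite{aij}.
Example~\ref{ex:binder} shows the additional difficulty that we face: a fact holding outside a binder can change which functions are equal underneath it.

We answer the question affirmatively for the Boolean lambda calculus, and for the whole marked calculus defined above (Theorem~\ref{thm:positivity}).
After the preliminaries of Section~\ref{sec:prelim}, we explain in Section~\ref{sec:tests} how to build models from syntactic data.
In Section~\ref{sec:amalg} we use these models to prove an amalgamation theorem, from which we deduce uniform Lyndon interpolation, positivity and decidability.
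The question can also be asked of type theories with quantifiers.
We end by showing that the answer is negative whenever one has the quantifiers up to some fixed order (Theorem~\ref{thm:failure}), although for predicate variables it is trivially affirmative when one has them at all orders.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vocabularies}

For a set of signs $m$, we write $a\le^m b$ to mean that $a\le b$ if $+\in m$, and that $b\le a$ if $-\in m$.
The same convention applies to other order symbols.

A \defn{vocabulary} $\pi$ assigns to each variable a set of signs, which is empty for all but finitely many variables.
We put $\pi^+=\pi$, write $\pi^-$ for the result of reversing all signs, and put $\pi^\pm=\pi^+\cap\pi^-$.
A finite set or list of variables is identified with the vocabulary assigning $\pm$ to its members.
The union of vocabularies with disjoint supports is written $\pi+\zeta$.

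An occurrence of $x$ is \defn{allowed} by $\pi$ if its polarity is contained in $\pi(x)$, and $L(\pi)$ is the set of terms all of whose free occurrences are allowed.
For valuations in the same model, $A\le_\pi B$ means that $A(x)\le^{\pi(x)}B(x)$ for all $x$.
A term $M$ \defn{respects} $\pi$ if $A\le_\pi B$ always implies $M(A)\le M(B)$.
Monotonicity in $x$ is the case where $\pi$ assigns $+$ to $x$ and $\pm$ to the other free variables.
We recall the standard soundness property.

\begin{proposition}\label{prop:sound}
Every term of $L(\pi)$ respects $\pi$.
\end{proposition}
\begin{proof}
By induction on terms, showing simultaneously that abstractions denote functions of the required kind.
For an application with $M:\sigma\to^m\tau$, use the fact that $MN\in L(\pi)$ just when $M\in L(\pi)$ and $N\in L(\pi^m)$.
\end{proof}

\subsection{Normal forms and skeletons}

Contracting $(\lambda^m x.M)N$ replaces the mark $m$ above $N$ by subsets of $m$.
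Thus $\beta$-reduction preserves well-formedness and membership in $L(\pi)$, as does $\eta$-expansion.
We therefore take all terms to be $\beta$-normal and $\eta$-long.
A term of base type of the form $vN_1\cdots N_k$, with $v$ a variable, is \defn{neutral}, and a neutral formula is an \defn{atom}.
Every term is a sequence of abstractions followed by a body, which is either a Boolean combination of atoms or a neutral term of a type other than $t$.
For a term $N$ and a full list $\vec u$ of variables of its argument types, $N\vec u$ denotes this body instantiated at $\vec u$.

The \defn{rank} of a term is the largest number of nested head variables in it.
Connectives and abstractions do not count, so that $N\vec u$ has the rank of $N$.
We write $L^r(\pi)$ for the set of \emph{formulas} of $L(\pi)$ of rank at most $r$.

\begin{definition}
The \defn{skeleton} $S$ of a neutral term is obtained by replacing its maximal proper subterms of type $t$ by holes.
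We write the term as $S[\vec\varphi]$.
Each hole $l$ has
\begin{itemize}
\item a polarity $m_l$;
\item a depth $k_l\ge1$, which is the number of head variables above it;
\item a list $\vec z_l$ of the variables bound above it;
\item a vocabulary $\zeta_l$ supported in $\vec z_l$: if the hole has polarity $p$ in the scope of $\lambda^m z$, then $\zeta_l(z)$ is the set of signs $\varepsilon$ such that $p\varepsilon\subseteq m$.
\end{itemize}
\end{definition}

\noindent
Bound variables are always chosen distinct and fresh.
We say that $S$ is allowed by $\pi$ if all its occurrences of free variables are.

\begin{proposition}\label{prop:fill}
Let $S$ be a skeleton.
\begin{enumerate}
\item $S[\vec\chi]$ is a well-formed term of $L(\pi)$ if and only if $S$ is allowed by $\pi$ and $\chi_l\in L(\pi^{m_l}+\zeta_l)$ for every $l$.
Its rank is the maximum of the rank of $S$ and the numbers $k_l+\operatorname{rank}\chi_l$.
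\item If $\varphi_l(A')\le^{m_l}\psi_l(A')$ for every $l$ and every $A'$ differing from $A$ only on $\vec z_l$, then $S[\vec\varphi](A)\le S[\vec\psi](A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first part restates the definitions.
For the second, induction on $S$ shows that the values of corresponding arguments of the head variable are related by $\le^m$, where $m$ is the mark of that argument.
\end{proof}

\subsection{Formulas of bounded rank}

\begin{proposition}\label{prop:finite}
From $\pi$ and $r$ one can compute a finite subset of $L^r(\pi)$ containing an equivalent of every formula in $L^r(\pi)$.
\end{proposition}
\begin{proof}
We use induction on $r$, for all $\pi$ at once.
There are finitely many skeletons of rank at most $r$ over the support of $\pi$.
Filling their holes with representatives of smaller rank, as in Proposition~\ref{prop:fill}, gives representatives for the atoms of $L^r(\pi)$ and of $L^r(\pi^-)$.
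A formula of $L^r(\pi)$ is equivalent to a disjunction of conjunctions of atoms of the first kind and negated atoms of the second.
\end{proof}

For valuations in possibly different models, we write $A\Rightarrow^r_\pi B$ if every formula of $L^r(\pi)$ true at $A$ is true at $B$.
This relation is transitive and follows from $A\le_\pi B$.
By negation, it is equivalent to $B\Rightarrow^r_{\pi^-}A$.

\begin{proposition}\label{prop:sep}
Let $\mathcal P$ and $\mathcal Q$ be classes of valuations such that $A\Rightarrow^r_\pi B$ holds for no $A\in\mathcal P$ and $B\in\mathcal Q$.
Then some formula of $L^r(\pi)$ is true throughout $\mathcal P$ and false throughout $\mathcal Q$.
\end{proposition}
\begin{proof}
For each $A\in\mathcal P$, form the conjunction of the representatives true at $A$.
Take the disjunction of these finitely many conjunctions.
\end{proof}

\section{Representing terms by tests}\label{sec:tests}

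Throughout this section, terms have their free variables in a countable poset $(X,\preceq)$ of typed variables.
We assume that comparable variables have the same type, and that each type has infinitely many \emph{isolated} variables, comparable only with themselves.
Our aim is to satisfy a given set of formulas by a valuation which preserves $\preceq$.

\subsection{The profile of a neutral term}

The set $\Test$ of \defn{tests} is generated by the grammar
$$s\ ::=\ *\ \mid\ \langle u\rangle\ \mid\ (p,\vec u,\varepsilon,s)$$
where $u$ and the entries of $\vec u$ range over $X$, $p$ over positive integers, and $\varepsilon$ over signs.
We identify the truth values $0$ and $1$ with the sets of tests $\emptyset$ and $\{*\}$.

Let $v:\sigma_1\to^{m_1}\cdots\sigma_k\to^{m_k}b$ be a variable, with $b$ a base type.
Suppose that for each $p\le k$ we have a family of sets of tests $F_p(\vec u)$, indexed by the full lists of variables of the argument types of $\sigma_p$.
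We define
\begin{align*}
P_v(F_1,\dots,F_k)=\ &\{\langle u\rangle\mid u\preceq v\}\\
&\cup\{(p,\vec u,+,s)\mid +\in m_p,\ s\in F_p(\vec u)\}\\
&\cup\{(p,\vec u,-,s)\mid -\in m_p,\ s\notin F_p(\vec u)\}.
\end{align*}
This set is monotone in $v$.
It is monotone in $F_p$ when $m_p$ is $+$, and antitone when $m_p$ is $-$.

\begin{definition}
Let $U$ be an arbitrary assignment of truth values to atoms, extended to formulas by the truth tables.
The \defn{profile} of a neutral term is defined by induction on rank:
$$\pr^U(vN_1\cdots N_k)=P_v(F_1,\dots,F_k),\qquad F_p(\vec u)=\val^U(N_p\vec u).$$
Here $\val^U$ is $U$ on formulas, and $\pr^U$ on terms of the other base types.
\end{definition}

\begin{definition}
A neutral term $n$ \defn{matches} a neutral term $n'$ if their skeletons differ only in free variables, and corresponding free occurrences $u,u'$ of polarity $m$ satisfy $u\preceq^m u'$.
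\end{definition}

\begin{proposition}\label{prop:profile}
If $\pr^U(n)\subseteq\pr^{U'}(n')$, then $n$ matches $n'$.
Moreover, if $\varphi_l$ and $\psi_l$ fill corresponding holes of $n$ and $n'$, then
$$U(\varphi_l[\vec u/\vec z_l])\le^{m_l}U'(\psi_l[\vec u/\vec z_l])$$
for every list $\vec u$ of variables of the appropriate types.
\end{proposition}
\begin{proof}
We use induction on the sum of the ranks.
Write $n=v\vec N$ and $n'=v'\vec N'$.
The test $\langle v\rangle$ shows that $v\preceq v'$, so the heads have the same type.
The remaining tests show that
$$\val^U(N_p\vec u)\subseteq^{m}\val^{U'}(N'_p\vec u)$$
for all $p$ and $\vec u$, where $m$ is the mark of the $p$th argument.
If these bodies are formulas, this is the required inequality for a hole.
Otherwise we apply the induction hypothesis in the direction or directions given by $m$.
Taking for $\vec u$ distinct isolated variables occurring in neither term shows that the skeletons of $N_p$ and $N'_p$ correspond as required, including their bound variables.
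Taking $\vec u$ arbitrary gives the inequalities for their holes.
\end{proof}

\subsection{Saturated sets have models}

The next definition is an ordered variant of the evident branches of \cite{bs10}, where it is shown that such branches have standard models in a fragment of simple type theory.
Our second condition combines their conditions of mating, decomposition and extensionality.
A \emph{literal} is an atom or a negated atom.

\begin{definition}
A set $H$ of formulas is \defn{saturated} if it satisfies the following conditions.
\begin{enumerate}
\item[(S1)] Each member of $H$ is a propositional consequence of literals in $H$ of no greater rank.
\item[(S2)] Suppose that an atom $\alpha$ matches an atom $\beta$, and that $\alpha,\neg\beta\in H$.
Then some hole $l$ has instances $\varphi=\varphi_l[\vec u/\vec z_l]$ from $\alpha$ and $\psi=\psi_l[\vec u/\vec z_l]$ from $\beta$ such that either $+\in m_l$ and $\varphi,\neg\psi\in H$, or $-\in m_l$ and $\neg\varphi,\psi\in H$.
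\end{enumerate}
\end{definition}

\noindent
The \defn{test model} interprets each base type other than $t$ by the powerset of $\Test$.
In this model every type denotes a lattice.

\begin{proposition}\label{prop:model}
Every saturated set $H$ is satisfied by a valuation $\rho$ in the test model such that $u\preceq v$ implies $\rho(u)\le\rho(v)$.
If $U_\rho$ assigns to each atom its value at $\rho$, then $n(\rho)=\pr^{U_\rho}(n)$ for all neutral terms $n$ not of type $t$.
\end{proposition}
\begin{proof}
Call an assignment \emph{good for} an atom $\alpha$ if it satisfies all members of $H$ of smaller rank than $\alpha$.
We define $\rho(v)$ by induction on the size of the type of $v$.
Given arguments $\vec a$, put
$$P=P_v(F_1,\dots,F_k),\qquad F_p(\vec u)=a_p(\rho(\vec u)).$$
This makes sense because the variables $\vec u$ have smaller types than $v$.
If the result type of $v$ is not $t$, we set $\rho(v)(\vec a)=P$.
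If it is $t$, we set $\rho(v)(\vec a)=1$ just when $P\supseteq\pr^U(\alpha)$ for some atom $\alpha\in H$ and some $U$ good for $\alpha$.
In both cases the result is monotone in $P$.
Hence $\rho(v)$ has the required type, and $\rho$ preserves $\preceq$.

An induction on rank shows that when $\vec a=\vec N(\rho)$, the set $P$ is $\pr^{U_\rho}(v\vec N)$.
This proves the last assertion.

We now show by induction on rank that the members of $H$ are true.
By (S1) it suffices to treat literals.
If $\alpha\in H$ is an atom, then $U_\rho$ is good for $\alpha$ by the induction hypothesis, and witnesses that $\alpha(\rho)=1$.
Suppose that $\neg\beta\in H$ for an atom with $\beta(\rho)=1$.
Then $\pr^U(\alpha)\subseteq\pr^{U_\rho}(\beta)$ for some atom $\alpha\in H$ and some $U$ good for $\alpha$.
By Proposition~\ref{prop:profile}, $\alpha$ matches $\beta$, so (S2) supplies $l$, $\varphi$ and $\psi$.
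The rank of $\varphi$ is smaller than that of $\alpha$, and the rank of $\psi$ is smaller than that of $\beta$.
Since $U$ is good for $\alpha$ and $U_\rho$ is good for $\beta$, we obtain $U(\varphi)\not\le^{m_l}U_\rho(\psi)$.
This contradicts Proposition~\ref{prop:profile}.
\end{proof}

\section{Amalgamation and positivity}\label{sec:amalg}

\subsection{Overview}

By Proposition~\ref{prop:sep}, positivity for formulas will follow if we can turn the syntactic relation $A\Rightarrow^r_\pi B$ into an actual inequality $C_0\le_\pi C_1$, where $C_0$ and $C_1$ agree with $A$ and $B$ up to rank $r$.
We will even keep the whole theory of one side.
Amalgamating a bounded theory with an unbounded one is the familiar semantic route to uniform interpolation \cite{visser,gz}.

To apply Proposition~\ref{prop:model}, we need a witness whenever a true atom on one side matches a false atom on the other.
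If there is no witness, we look for an interpolating atom with the same skeleton.
The delicate case is a hole of polarity $\pm$, since a variable that $\pi$ allows with only one sign may not occur there at all.
Removing that variable requires an amalgamation of \emph{three} valuations at a lower rank.
For this reason, and to keep track of the witnesses, we work with finite families.

\subsection{Networks of diagrams}

\begin{definition}
Let $\Gamma$ be a finite set of variables and $d\in\mathbb N\cup\{\infty\}$.
A \defn{diagram} of rank $d$ over $\Gamma$ is an assignment $T$ of truth values to the atoms of $L^d(\Gamma)$, extended to formulas by the truth tables.
A valuation \defn{realizes} $T$ if it agrees with $T$ on $L^d(\Gamma)$.
It \defn{approximates} $T$ if it agrees with $T$ on the formulas over $\Gamma$ of rank less than $d$.

The diagram is \defn{coherent} if some valuation approximates it and if, whenever $T(S[\vec\varphi])=1$ and $T(S[\vec\psi])=0$, we have $\varphi_l(A)\not\le^{m_l}\psi_l(A)$ for some hole $l$ and some $A$ approximating $T$.
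\end{definition}

\noindent
Every valuation realizes a unique diagram of rank $d$ over $\Gamma$, and this diagram is coherent by Proposition~\ref{prop:fill}(2).
We extend the notation $\Rightarrow^r_\pi$ to diagrams.

\begin{definition}
A \defn{network} consists of a finite set of nodes $i$, each carrying a coherent diagram $T_i$ of rank $d_i$ over a set $\Gamma_i$, together with a preorder $\preceq_x$ on $\{i\mid x\in\Gamma_i\}$ for each variable $x$.
Define the vocabulary $\pi_{ij}$ by
$$+\in\pi_{ij}(x)\iff i\preceq_x j,\qquad -\in\pi_{ij}(x)\iff j\preceq_x i.$$
We require that at most one $d_i$ be infinite, and that
\begin{equation}\label{eq:compat}
T_i\Rightarrow^{\min(d_i,d_j)}_{\pi_{ij}}T_j\qquad\text{for all }i,j.
\end{equation}
An \defn{amalgam} of the network is a family of valuations $C_i$, in a single model whose types denote lattices, such that $C_i$ realizes $T_i$ and $C_i\le_{\pi_{ij}}C_j$ for all $i,j$.
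\end{definition}

\noindent
Since $\pi_{ji}=\pi_{ij}^-$, condition (\ref{eq:compat}) need only be checked in one direction for each pair.
With just two nodes, any vocabulary on the common variables arises as $\pi_{01}$ from suitable preorders.

\subsection{The amalgamation theorem}

We first show how to fill one hole of an interpolating atom.
Fix coherent diagrams $T$ and $T'$, over $\Gamma$ and $\Gamma'$, of ranks $d,d'>r$.
Suppose that $T\Rightarrow^r_\pi T'$, where $\pi$ is supported in $\Gamma\cap\Gamma'$.
Let $\cA$ and $\cB$ be the classes of valuations approximating $T$ and $T'$.
Let $\vec z$ be variables outside $\Gamma\cup\Gamma'$, and let $\zeta$ be a vocabulary supported in $\vec z$.
We call a pair $(A,B)\in\cA\times\cB$ \defn{linked} if $A\Rightarrow^r_{\pi+\vec z}B$.

\begin{lemma}\label{lem:hole}
Assume that every network whose finite ranks are at most $r$ has an amalgam.
Let $\varphi\in L(\Gamma+\zeta)$ and $\psi\in L(\Gamma'+\zeta)$ be formulas and let $m$ be a mark.
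If $\varphi(A)\le^m\psi(B)$ for all linked pairs, then there is $\chi\in L^r(\pi^m+\zeta)$ such that
$$\varphi\le^m\chi\text{ throughout }\cA\qquad\text{and}\qquad\chi\le^m\psi\text{ throughout }\cB.$$
\end{lemma}
\begin{proof}
All networks in this proof consist of diagrams of valuations over $\Gamma\cup\Gamma'\cup\vec z$.
Note that $\cA$ and $\cB$ are nonempty, and closed under changing the values of $\vec z$.
Since $r<d,d'$, we have
\begin{equation}\label{eq:between}
A\Rightarrow^r_\pi E\Rightarrow^r_\pi B\qquad\text{for all }A\in\cA,\ E\in\cA\cup\cB,\ B\in\cB.
\end{equation}

\emph{The mark $+$.}
By Proposition~\ref{prop:sep}, it suffices to exclude the existence of $A\in\cA$ and $B\in\cB$ with $\varphi(A)=1$, $\psi(B)=0$ and $A\Rightarrow^r_{\pi+\zeta}B$.
Given such a pair, amalgamate the diagram of $A$ of rank $r$ with that of $B$ of rank $\infty$, obtaining $C_0\le_{\pi+\zeta}C_1$.
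Put $B'=C_1[\vec z:=C_0(\vec z)]$, which belongs to $\cB$.
Then $C_0\le_{\pi+\vec z}B'$, so $(A,B')$ is linked.
But $B'\le_{\Gamma'+\zeta}C_1$, so $\psi(B')\le\psi(C_1)=0$.
This contradicts the hypothesis.

\emph{The mark $-$.}
Apply the previous case to $\neg\varphi$, $\neg\psi$ and $\zeta^-$, and negate the resulting formula.

\emph{The mark $\pm$.}
Define a function $f$ on the disjoint union of $\cA$ and $\cB$, equal to $\varphi$ on the first part and to $\psi$ on the second.
By Proposition~\ref{prop:sep}, it suffices to prove that
$$E_1\Rightarrow^r_{\pi^\pm+\zeta}E_2\quad\text{implies}\quad f(E_1)\le f(E_2).$$
Form a network in which nodes $1$ and $2$ carry the diagrams of $E_1$ and $E_2$ of rank $r$, while node $0$ carries the diagram of rank $\infty$ of some member of $\cB$.
For $x$ outside $\vec z$, the preorder $\preceq_x$ is generated by putting $1$ and $2$ below $0$ if $+\in\pi(x)$, and above $0$ if $-\in\pi(x)$.
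For $z$ in $\vec z$, node $0$ is isolated, and $1$ and $2$ are related according to $\zeta(z)$.
Thus
$$\pi_{10}=\pi_{20}=\pi,\qquad\pi_{12}=\pi^\pm+\zeta,$$
and (\ref{eq:compat}) holds by (\ref{eq:between}) and our assumption on $E_1,E_2$.
Take an amalgam, and put $B_i=C_0[\vec z:=C_i(\vec z)]\in\cB$ for $i=1,2$.
Then $C_i\le_{\pi+\vec z}B_i$ and $B_1\le_{\Gamma'+\zeta}B_2$, so that
$$E_i\Rightarrow^r_{\pi+\vec z}B_i\qquad\text{and}\qquad\psi(B_1)\le\psi(B_2).$$

It remains to see that $f(E_i)=\psi(B_i)$.
If $E_i$ comes from $\cA$, this holds because $(E_i,B_i)$ is linked.
Suppose that it comes from $\cB$.
By (\ref{eq:between}), we can amalgamate the diagram of rank $\infty$ of a member of $\cA$ with the diagram of rank $r$ of $E_i$, obtaining $C\le_\pi C'$.
The valuation $A'=C[\vec z:=C'(\vec z)]$ belongs to $\cA$ and satisfies $A'\Rightarrow^r_{\pi+\vec z}E_i$.
Hence both $(A',E_i)$ and $(A',B_i)$ are linked, and $\psi(E_i)=\varphi(A')=\psi(B_i)$.
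\end{proof}

\begin{theorem}\label{thm:amalgam}
Every network has an amalgam.
\end{theorem}
\begin{proof}
We use strong induction on a bound $q$ for the finite ranks in the network.

Associate to a network a poset of variables $x^i$, for $x\in\Gamma_i$.
We put $x^i\preceq x^j$ when $i\preceq_x j$, and identify $x^i$ with $x^j$ when this holds in both directions.
Let $\varphi^i$ be the result of renaming each free variable $x$ of $\varphi$ to $x^i$, and put
$$H=\{\varphi^i\mid\varphi\in L^{d_i}(\Gamma_i),\ T_i(\varphi)=1\}.$$
This set satisfies (S1).
We show that any one instance of (S2) can be met by extending the network, without exceeding the bound $q$.

An instance is given by atoms $\alpha$ and $\beta$ with $T_i(\alpha)=1$ and $T_j(\beta)=0$, such that $\alpha^i$ matches $\beta^j$.
Matching means that $\alpha=S[\vec\varphi]$ and $\beta=S[\vec\psi]$ for a common skeleton $S$ allowed by $\pi=\pi_{ij}$.
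We choose its bound variables fresh for the whole network.

Suppose first that $i\ne j$, so that $d=\min(d_i,d_j)\le q$.
Since $S$ has rank at most $d$, the numbers $r_l=d-k_l$ satisfy $0\le r_l<d$.
We claim that for some hole $l$ there are valuations $A$ and $B$, approximating $T_i$ and $T_j$, such that
\begin{equation}\label{eq:witness}
A\Rightarrow^{r_l}_{\pi+\vec z_l}B\qquad\text{and}\qquad\varphi_l(A)\not\le^{m_l}\psi_l(B).
\end{equation}
Otherwise the induction hypothesis lets us apply Lemma~\ref{lem:hole} to every hole.
It yields formulas $\chi_l\in L^{r_l}(\pi^{m_l}+\zeta_l)$, and $\gamma=S[\vec\chi]$ belongs to $L^d(\pi)$ by Proposition~\ref{prop:fill}(1).
We have $\varphi_l\le^{m_l}\chi_l$ at every valuation approximating $T_i$, so coherence of $T_i$ gives $T_i(\gamma)=1$.
In the same way, coherence of $T_j$ gives $T_j(\gamma)=0$.
This contradicts (\ref{eq:compat}) and proves the claim.

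Choose $l,A,B$ as in (\ref{eq:witness}).
Add a node $i'$ carrying the diagram of $A$ of rank $d_i-k_l$ over $\Gamma_i\cup\vec z_l$, and a node $j'$ carrying the diagram of $B$ of rank $d_j-k_l$ over $\Gamma_j\cup\vec z_l$.
In the preorders, make $i'$ equivalent to $i$ for the variables of $\Gamma_i$, make $j'$ equivalent to $j$ for those of $\Gamma_j$, and make $i'$ equivalent to $j'$ for those of $\vec z_l$.
Condition (\ref{eq:compat}) holds between $i'$ and $j'$ by (\ref{eq:witness}).
Between $i'$ and an old node $h$ we have $\pi_{i'h}=\pi_{ih}$, so the condition concerns only formulas over $\Gamma_i$ on which $A$ agrees with $T_i$.
It is therefore inherited from $i$, and similarly for $j'$.
If $d_i=\infty$, then $T_{i'}$ has infinite rank and extends $T_i$, and we let $i'$ replace $i$.
We do the same if $d_j=\infty$.
The result is a network, and its set $H$ meets the given instance of (S2), with the common copies of $\vec z_l$ at $i'$ and $j'$ as witnesses.

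If $i=j$, coherence of $T_i$ supplies $l$ and $A=B$ satisfying (\ref{eq:witness}) directly.
We then proceed in the same way with a single new node $i'=j'$.

These steps enlarge $H$ and do not alter the order between existing variables.
Each stage has countably many instances of (S2), so we can arrange a sequence of steps in which every instance is eventually treated.
The union of the sets $H$ is saturated over the union of the posets, to which we add infinitely many isolated variables of each type.
Let $\rho$ be given by Proposition~\ref{prop:model}.
For each original node put $C_i(x)=\rho(x^i)$ when $x\in\Gamma_i$, and choose the other values arbitrarily.
These valuations form an amalgam.
\end{proof}

\subsection{Positive forms}

We write $\varphi\models\psi$ when $\varphi\le\psi$ at every valuation.
For a formula $\varphi$ of rank $r$, let $\varphi_\pi\in L^r(\pi)$ be the conjunction of its consequences in $L^r(\pi)$, of which there are finitely many up to equivalence.
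The next statement is uniform Lyndon interpolation, with the hypotheses on polarity weakened to their semantic counterparts.

\begin{corollary}\label{cor:interp}
Suppose that $\varphi$ respects $\theta$, that $\psi$ respects $\theta'$, and that $\varphi\models\psi$.
Then $\varphi\models\varphi_{\theta\cap\theta'}\models\psi$.
\end{corollary}
\begin{proof}
Put $\pi=\theta\cap\theta'$, let $r$ be the rank of $\varphi$, and suppose that $\varphi_\pi(B)=1$.
There is a valuation $A$ with $\varphi(A)=1$ and $A\Rightarrow^r_\pi B$, since otherwise Proposition~\ref{prop:sep} would give a consequence of $\varphi$ in $L^r(\pi)$ false at $B$.
Over the finite set of variables involved, amalgamate the diagram of $A$ of rank $r$ with that of $B$ of rank $\infty$, obtaining $C_0\le_\pi C_1$.
Define
$$C(x)=\begin{cases}
C_1(x)&\text{if }\theta(x)\subseteq\theta'(x),\\
C_0(x)&\text{if }\theta'(x)\subsetneq\theta(x),\\
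C_0(x)\vee C_1(x)&\text{if }\theta(x)=\{+\}\text{ and }\theta'(x)=\{-\},\\
C_0(x)\wedge C_1(x)&\text{if }\theta(x)=\{-\}\text{ and }\theta'(x)=\{+\}.
\end{cases}$$
Then $C_0\le_\theta C\le_{\theta'}C_1$, and so
$1=\varphi(C_0)\le\varphi(C)\le\psi(C)\le\psi(C_1)=\psi(B)$.
\end{proof}

\begin{theorem}\label{thm:positivity}
A term of any type respects $\pi$ if and only if it is equivalent to a term of $L(\pi)$, which can be chosen of no greater rank.
In particular, a term is monotone in $x$ if and only if it is equivalent to a term positive in $x$.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:sound}.
For the other, taking $\psi=\varphi$ in Corollary~\ref{cor:interp} shows that
\begin{itemize}
\item[$(*)$] a formula of rank $r$ respecting $\theta$ and $\theta'$ is equivalent to a formula of $L^r(\theta\cap\theta')$.
\end{itemize}
This settles the case of formulas.
An abstraction $\lambda^m z.M$ respects $\pi$ just when $M$ respects the extension of $\pi$ assigning $m$ to $z$.
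So it remains to consider a neutral term $n=S[\vec\varphi]$ of a base type other than $t$, which respects $\pi$.

Let $\Gamma$ contain the free variables of $n$ and the support of $\pi$, and let $\vec z$ list the bound variables of $S$.
Take any valuations $A\le_{\pi+\vec z}B$.
Their diagrams over $\Gamma\cup\vec z$, of the same rank as $n$, form a network with $\pi_{01}=\pi+\vec z$.
Let $C_i(x)=\rho(x^i)$ be the amalgam constructed in Theorem~\ref{thm:amalgam}.
Since $n$ respects $\pi$, Proposition~\ref{prop:model} gives
$$\pr^{U_\rho}(n^0)=n(C_0)\subseteq n(C_1)=\pr^{U_\rho}(n^1).$$
By Proposition~\ref{prop:profile}, $n^0$ matches $n^1$, so $S$ is allowed by $\pi$.
Instantiating each bound variable $z$ at $z^0=z^1$, the same proposition gives $\varphi_l(A)\le^{m_l}\varphi_l(B)$ for every $l$.

Thus $\varphi_l$ respects $\pi^\varepsilon+\vec z$ for each $\varepsilon\in m_l$.
It also respects $\Gamma+\zeta_l$, by Propositions~\ref{prop:sound} and~\ref{prop:fill}.
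One or two applications of $(*)$ provide an equivalent $\chi_l\in L(\pi^{m_l}+\zeta_l)$ of no greater rank.
Then $S[\vec\chi]$ is the required term.
\end{proof}

\begin{remark}
The theorem restricts to the Boolean lambda calculus.
If the type of a normal term and the types of its free variables use only plain arrows, then so do all its abstractions, so the positive form stays in that calculus.
The orders on base types other than $t$ then affect neither the values of terms nor the orders on types ending in $t$.
For terms and variables of such types, monotonicity in our models is therefore monotonicity in the ordinary full type hierarchies.
\end{remark}

For the calculus with plain arrows, equivalence can be decided using known results on the lambda calculus with sums \cite{ghani,ds}.
The notion of coherence gives a procedure which covers marked types as well.

\begin{corollary}
Satisfiability of formulas is decidable.
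It is decidable whether a term respects a given vocabulary $\pi$, and if it does, an equivalent term of $L(\pi)$ can be computed.
\end{corollary}
\begin{proof}
We decide satisfiability by recursion on the rank $d$, the case $d=0$ being trivial.
Let $\Gamma$ be the set of free variables.
Call two atoms of $L^d(\Gamma)$ \emph{similar} if they have the same skeleton and equivalent formulas in corresponding holes.
Similarity is decidable by recursion.
As in Proposition~\ref{prop:finite}, we can compute finite lists of representatives up to similarity for the atoms of rank at most $d$, and for those of rank less than $d$.

Consider the finitely many diagrams of rank $d$ which are constant on similarity classes.
They include the diagrams of all valuations.
For each of them, being an approximating valuation is expressed by a finite conjunction of literals of rank less than $d$.
Coherence therefore reduces to finitely many satisfiability questions of rank less than $d$.
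By Theorem~\ref{thm:amalgam} for one node, the coherent diagrams are exactly the realizable ones.
So a formula of $L^d(\Gamma)$ is satisfiable just when it is true in one of these coherent diagrams.

Equivalence of formulas is now decidable.
By Theorem~\ref{thm:positivity}, a formula of rank $r$ respects $\pi$ just when it is equivalent to one of the representatives of $L^r(\pi)$, and we can try them all.
For other terms, the proof of that theorem reduces the question to inspecting a skeleton and answering the same question for its holes.
\end{proof}

\subsection{Adding quantifiers}

As usual, base types have order $0$, and the order of $\sigma\to^m\tau$ is the maximum of $1+\operatorname{order}\sigma$ and $\operatorname{order}\tau$.
Let $\Lambda_n$ be the calculus extended by constants $\exists_\sigma,\forall_\sigma:(\sigma\to t)\to^+t$, with their standard meaning, for all $\sigma$ of order at most $n$.
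Thus $\Lambda_0$ has first-order quantifiers, but free variables of every type.
The following counterexample uses an idea familiar from slice functions in circuit complexity \cite{berkowitz}: any function on an antichain extends to a monotone function.

\begin{theorem}\label{thm:failure}
For every $n\ge0$ there is a formula of $\Lambda_n$ which is monotone in a predicate variable $x$, but is not equivalent to any formula of $\Lambda_n$ positive in $x$.
The types of its variables use only plain arrows.
\end{theorem}
\begin{proof}
Put $\sigma_0=e$ and $\sigma_{k+1}=\sigma_k\to t$, and let $\sigma=\sigma_n$.
Take variables $x:\sigma\to t$, $f:\sigma\to\sigma$ and $g:(\sigma\to t)\to t$, and define
$$\varphi\ =\ \forall y\,(x\,y\vee x(f\,y))\ \wedge\ \bigl(\exists y\,(x\,y\wedge x(f\,y))\vee g\,x\bigr).$$
Suppose that $\varphi$ holds at $x=a$, and let $a\le a'$.
The first conjunct still holds at $a'$, so we are done if the existential formula holds there.
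If it does not, then $a'(y)=1$ implies successively $a'(fy)=0$, $a(fy)=0$ and $a(y)=1$.
Hence $a'=a$.
This shows that $\varphi$ is monotone in $x$.

Suppose that $\psi\in\Lambda_n$ is equivalent to $\varphi$ and positive in $x$.
Replacing any additional free variables by constant functions and normalizing, we may assume that $\psi$ is normal and that its free variables other than $x,f,g$ have base types.
All its free variables and constants then have order at most $n+2$.
The arguments of a head of such order bind only variables of order at most $n$.
By descending through the term, we see that every bound variable of $\psi$ has order at most $n$.

Interpret the base types other than $t$ by the discrete poset $\mathbb N$.
Every type of order at most $n$ then has at most $\beth_n$ elements, and $\sigma$ has exactly that many.
Interpret $f$ by an involution without fixed points, and fix values for the free variables of base type.
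There are $2^{\beth_n}$ \emph{transversals}, by which we mean predicates true at exactly one point of each orbit of $f$.
At a transversal $a$, the value of $\varphi$ is $g(a)$.

Let $g_0$ be the constantly false function.
Let $Z$ be the set of values taken by the arguments of $g$ in $\psi$, when $g$ denotes $g_0$ and the bound variables range over their types.
These arguments do not contain $x$, since such an occurrence would have polarity $\pm$.
So $Z$ does not depend on the value of $x$, and has at most $\beth_n$ elements.
Choose a transversal $a\notin Z$, and let $g_1$ be true only at $a$.

Interpret $x$ by $a$.
Since $g_0$ and $g_1$ agree on $Z$, an induction shows that every subterm of $\psi$ other than $g$ itself has the same value under $g_0$ and $g_1$, for all values of the bound variables.
In particular $\psi$ has the same value under both.
But $\varphi$ is false under $g_0$ and true under $g_1$, a contradiction.
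\end{proof}

\begin{remark}
The bound on the order is necessary.
If $\varphi$ is monotone in a variable $x$ whose type ends in $t$, and quantifiers are available at that type and its argument types, then $\varphi$ has the well-known positive equivalent
$$\exists x'\,\bigl(\forall\vec y\,(\neg x'\vec y\vee x\,\vec y)\wedge\varphi[x'/x]\bigr).$$
In particular, the formula of Theorem~\ref{thm:failure} acquires a positive form in $\Lambda_{n+1}$.
\end{remark}

\end{document}
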